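\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\PN}{P(\N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CG}{C_\Gamma}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title[Hurewicz sets without perfect subsets]
{A short proof of the Repov\v{s}--Tsaban--Zdomskyy theorem on Hurewicz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Repov\v{s}, Tsaban, and Zdomskyy proved that if $\fb=\fc$, then some set of
reals has no perfect subset, is Hurewicz in all finite powers, and lies in no
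set of reals satisfying $\sone(\Gamma,\Gamma)$ for clopen covers. We give a
short, self-contained proof. The last property is shown to hold, in ZFC, for
every subspace of $\PN$ that contains the finite sets and an infinite subset of
each infinite set. To obtain the example, one only has to choose these subsets
sparse enough.
\end{abstract}

\maketitle

\section{Introduction}

Zero-dimensional separable metrizable spaces will be called \emph{sets of
reals}. A \emph{$\gamma$-cover} of a space is an infinite family of subsets
such that each point is omitted by only finitely many of them. The symbols
$\cO$, $\Gamma$, and $\CG$ stand for the open covers, the open
$\gamma$-covers, and the clopen $\gamma$-covers, respectively. We consider two
properties, due to Hurewicz \cite{Hur} and to Scheepers \cite{coc1}.
\begin{description}
\item[$\ufin(\cO,\Gamma)$] Given open covers $\cU_0,\cU_1,\dots$ without
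finite subcovers, one can choose finite $\cF_m\subseteq\cU_m$ so that
$\{\bigcup\cF_m:m\in\N\}$ is a $\gamma$-cover.
\item[$\sone(\Gamma,\Gamma)$] Given open $\gamma$-covers $\cU_0,\cU_1,\dots$,
one can choose $U_m\in\cU_m$ so that $\{U_m:m\in\N\}$ is a $\gamma$-cover.
\end{description}
The first is the \emph{Hurewicz property}. Restricting the second to clopen
covers gives $\sone(\CG,\CG)$.

For sets of reals the second property implies the first, and the Cantor space
separates them \cite{coc2}. This led to the question whether perfect subsets
are the only obstruction.

\begin{prob}[Just, Miller, Scheepers, Szeptycki \cite{coc2}]\label{jmss}
Must a Hurewicz set of reals with no perfect subset satisfy
$\sone(\Gamma,\Gamma)$?
\end{prob}

Repov\v{s}, Tsaban, and Zdomskyy \cite{RTZ} found a counterexample assuming
$\fb=\fc$. Later work gives counterexamples under more restrictive
assumptions. Miller and Tsaban \cite{MT} showed that in Laver's model no set of
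reals of cardinality $\fb$ satisfies $\sone(\CG,\CG)$, so the Hurewicz sets of
\cite{BS,BT} are counterexamples there. From
$\operatorname{cov}(\mathcal{N})=\fb=\fc$, Szewczak, Weiss, and Zdomskyy
\cite{SWZ} obtained one that maps continuously onto the Cantor space.

We prove the full theorem of \cite{RTZ}, under its original hypothesis,
directly from the definitions.

\section{The main theorem}

For $f,g\in\NN$, write $f\le^*g$ if $f(m)\le g(m)$ for all large $m$. The
least cardinality of a $\le^*$-unbounded subset of $\NN$ is $\fb$, and
$\aleph_1\le\fb\le\fc=2^{\aleph_0}$.

\begin{thm}[Repov\v{s}--Tsaban--Zdomskyy \cite{RTZ}]\label{main}
If $\fb=\fc$, then some set of reals $X$ has the following properties:
\begin{enumerate}
\item $X$ has no perfect subset;
\item $X^k$ satisfies $\ufin(\cO,\Gamma)$ for every $k$;
\item $\sone(\CG,\CG)$ fails for every set of reals having $X$ as a subspace.
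\end{enumerate}
\end{thm}

We work in $\PN$, which is identified with the Cantor space through
characteristic functions. Thus, the basic neighborhoods of $x$ consist of the
sets that agree with $x$ below a given number. Let $\Fin$ be the family of
finite subsets of $\N=\{0,1,\dots\}$. An infinite $x\subseteq\N$ is identified
with its increasing enumeration $x(0)<x(1)<\cdots$.

The proof consists of two lemmas, neither of which uses $\fb=\fc$, and a choice
of $X$ to which both apply. The first lemma gives (3), and is the new step.

\begin{lem}\label{dense}
Suppose that $\Fin\subseteq X\subseteq\PN$, and that every infinite subset of
$\N$ has an infinite subset belonging to $X$. Then no set of reals $Y$ having
$X$ as a subspace satisfies $\sone(\CG,\CG)$.
\end{lem}

\begin{proof}
For $m\le n$, let
$$F_m=P(\{0,\dots,m-1\}),\qquad
D^m_n=\bigl\{x\in X: x\cap[m,n]=\{n\}\bigr\}.$$
Note that $\{n\}\in D^m_n$.

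Fix $m$, and let $Y=V_0\supseteq V_1\supseteq\cdots$ be a base of clopen
neighborhoods of the finite set $F_m$ in $Y$. Since $D^m_n$ is closed in $X$
and disjoint from $F_m$, it is disjoint from some $V_{j(n)}$. In particular,
there is a largest $i(n)$ with $D^m_n\subseteq V_{i(n)}$. Each element of
$D^m_n$ agrees below $n$ with an element of $F_m$, so every neighborhood of
$F_m$ contains $D^m_n$ for all large $n$. Hence $i(n)\to\infty$. The clopen
sets
$$U^m_n=V_{j(n)}\cup(Y\setminus V_{i(n)})$$
satisfy
$$F_m\subseteq U^m_n\subseteq Y\setminus D^m_n.$$
A point of $Y\setminus F_m$ lies outside $V_{i(n)}$ for all large $n$. Thus
every point of $Y$ is in $U^m_n$ for all large $n$. As no $U^m_n$ equals $Y$,
the family $\{U^m_n:n\ge m\}$ is infinite, and is a clopen $\gamma$-cover
of $Y$.

Consider any selection $U^m_{f(m)}$, $m\in\N$, from these covers. Take an
infinite $M\subseteq\N$ such that the intervals $[m,f(m)]$, $m\in M$, are
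pairwise disjoint, and an infinite $x\in X$ with
$x\subseteq\{f(m):m\in M\}$. For each of the infinitely many $m\in M$ with
$f(m)\in x$, we have $x\in D^m_{f(m)}$, and so $x\notin U^m_{f(m)}$. These
selected sets are distinct: for $m<m'$ in $M$, the point $\{f(m)\}$ belongs to
$F_{m'}\subseteq U^{m'}_{f(m')}$ but not to $U^m_{f(m)}$. Therefore the
selection is not a $\gamma$-cover.
\end{proof}

The second lemma gives (1) and (2). It is an easy variant of a theorem of
Bartoszy\'nski and Tsaban \cite{BT}, which extends one of Bartoszy\'nski and
Shelah \cite{BS} and is quoted without proof in \cite{RTZ}. We include a proof
for completeness. Its ideas are known: see \cite{Book} for the argument about
perfect sets, and \cite{MT} for a similar induction on the power.

\begin{lem}\label{sparse}
Suppose that $\Fin\subseteq X\subseteq\PN$, and that for every $g\in\NN$ the
set
$$S_g=\Fin\cup\{x\in X\setminus\Fin: g\not\le^*x\}$$
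has cardinality less than $\fb$. Then $X$ has no perfect subset, and all its
finite powers satisfy $\ufin(\cO,\Gamma)$.
\end{lem}

\begin{proof}
A perfect subset of $X$ would contain uncountably many disjoint copies of the
Cantor space, and hence a copy $C$ disjoint from $\Fin$. By compactness, we
could define $g(m)=1+\max\{x(m):x\in C\}$. Then $C\subseteq S_g$, although
$|C|=\fc$.

For each $m$, let $U^m_0,U^m_1,\dots$ be open subsets of $\PN^k$ covering
$X^k$. For $p\in X^k$, put $h_p(m)=\min\{n:p\in U^m_n\}$. We prove by
induction on $k$ that, for all such covers, $\{h_p:p\in X^k\}$ is
$\le^*$-bounded. This suffices: open covers of $X^k$ have countable subcovers,
and if $b$ is a bound, then every point is in $\bigcup_{n\le b(m)}U^m_n$ for
all large $m$. When there are no finite subcovers, these unions form a
$\gamma$-cover.

The case $k=0$ is trivial, so let $k\ge1$. The compact set $\{x:|x|\le m\}^k$
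is contained in $X^k$, and hence in $W_m=\bigcup_{n\le h(m)}U^m_n$ for some
$h(m)$. It is also the intersection of the decreasing compact sets
$$\bigl\{x\subseteq\N:|x\cap[0,l)|\le m\bigr\}^k,\qquad l\in\N,$$
so one of these, say for $l=g(m)$, is contained in $W_m$. Thus $p\in W_m$
whenever every coordinate $x$ of $p$ is infinite and has $x(m)\ge g(m)$. It
follows that $h_p\le^*h$ for all $p\in(X\setminus S_g)^k$.

The rest of $X^k$ is the union of fewer than $\fb$ copies of $X^{k-1}$, each
obtained by fixing one coordinate at a value in $S_g$. By the induction
hypothesis, on each copy the functions $h_p$ have a bound. These fewer than
$\fb$ bounds, together with $h$, have a common bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the infinite subsets of $\N$ as $a_\alpha$, $\alpha<\fc$. For each
$\alpha<\fc=\fb$, the family $\{a_\beta:\beta<\alpha\}$ is bounded. Thinning
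out $a_\alpha$, we get an infinite $x_\alpha\subseteq a_\alpha$ with
$a_\beta\le^*x_\alpha$ for all $\beta<\alpha$. Let
$$X=\Fin\cup\{x_\alpha:\alpha<\fc\}.$$
Lemma \ref{dense} gives (3). For each $g\in\NN$ there is $\beta$ with
$g\le^*a_\beta$, and then $S_g\subseteq\Fin\cup\{x_\alpha:\alpha\le\beta\}$.
So Lemma \ref{sparse} gives (1) and (2).
\end{proof}

A \emph{$\fb$-scale} is an unbounded $\le^*$-increasing sequence of infinite
subsets of $\N$, of length $\fb$. If the sets $x_\alpha$ are chosen one after
another, we may also require that $x_\beta\le^*x_\alpha$ for $\beta<\alpha$.
This recovers the answer given in \cite{RTZ} to Problem 15(1) of \cite{BT}.

\begin{cor}[\cite{RTZ}]
If $\fb=\fc$, then $\sone(\Gamma,\Gamma)$ fails for the union of some
$\fb$-scale with $\Fin$.\qed
\end{cor}

\section{A consequence for spaces of continuous functions}

Let $C_p(X)$ be the space of continuous real functions on a set of reals $X$,
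with the topology of pointwise convergence. Two known equivalences translate
Theorem \ref{main} into local properties of this space; the definitions of
these properties can be found in \cite[Section 3]{RTZ}. By
Bukovsk\'y--Hale\v{s} \cite{BH} and Sakai \cite{Sakai}, $C_p(X)$ has
Arhangel'ski\u{\i}'s property $\alpha_2$ exactly when $X$ satisfies
$\sone(\CG,\CG)$. By Ko\v{c}inac--Scheepers \cite{coc7}, it has both countable
fan tightness and the Reznichenko property exactly when every finite power of
$X$ is Hurewicz. Our set therefore also serves for the following application.

\begin{cor}[\cite{RTZ}]
If $\fb=\fc$, then countable fan tightness and the Reznichenko property of
$C_p(X)$ do not together imply $\alpha_2$, even for sets of reals $X$ with no
perfect subset.\qed
\end{cor}

\section{Concluding remarks and an open problem}

Two ideas above come from \cite{RTZ}. One is to place a point of $X$ inside
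every infinite set. The other is to form $\gamma$-covers of $Y$ by deleting
clopen neighborhoods of the terms of convergent sequences; this is Lemma 2.2
there, which is modeled on \cite[Theorem 4.2]{BRR}.

The simplification comes from the size of these neighborhoods. In \cite{RTZ}
they are small in a metric on $Y$, so the construction of $X$ has to anticipate
all of their possible sizes. This is done by passing to countable closed
covers, analyzing closed sets through functions on finite sequences, and
diagonalizing against a scale of such functions, transferred $\fc$ times to
each infinite set (Lemma 2.4 and Proposition 2.5 there). In Lemma \ref{dense}
the deleted set is large: it contains all of $D^m_n$, which does not depend on
$Y$. Consequently, \emph{any} infinite subset of $\{f(m):m\in M\}$ that belongs
to $X$ defeats the selection, and none of those steps is needed.

For open covers the argument is shorter still, and applies to every Hausdorff
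space $Y$ containing $X$. Take $U^m_n=Y\setminus\overline{D^m_n}$. This set
contains $F_m$. Any other point of $Y$ can be separated from $F_m$ by disjoint
open sets, and so belongs to $U^m_n$ for all large $n$. The last paragraph of
the proof of Lemma \ref{dense} then shows that $Y$ does not satisfy
$\sone(\Gamma,\Gamma)$.

Finally, the hypotheses of the two lemmas can hold for the same $X$ only if
$\fb=\fc$. The first, applied to an almost disjoint family of cardinality
$\fc$, gives $|X|=\fc$. The second gives $|X|\le\fb$, because
$X=\bigcup_{g\in G}S_g$ for every unbounded $G\subseteq\NN$. Our proof thus
does not decide the following question.

\begin{prob}[\cite{RTZ}]
Can Problem \ref{jmss} be answered negatively in ZFC?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BS} T. Bartoszy\'nski and S. Shelah,
\emph{Continuous images of sets of reals},
Topology Appl. \textbf{116} (2001), 243--253.

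\bibitem{BT} T. Bartoszy\'nski and B. Tsaban,
\emph{Hereditary topological diagonalizations and the Menger--Hurewicz
Conjectures}, Proc. Amer. Math. Soc. \textbf{134} (2006), 605--615.

\bibitem{BH} L. Bukovsk\'y and J. Hale\v{s},
\emph{QN-spaces, wQN-spaces and covering properties},
Topology Appl. \textbf{154} (2007), 848--858.

\bibitem{BRR} L. Bukovsk\'y, I. Rec\l{}aw, and M. Repick\'y,
\emph{Spaces not distinguishing pointwise and quasinormal convergence of real
functions}, Topology Appl. \textbf{41} (1991), 25--40.

\bibitem{Hur} W. Hurewicz,
\emph{\"Uber Folgen stetiger Funktionen},
Fund. Math. \textbf{9} (1927), 193--204.

\bibitem{coc2} W. Just, A. Miller, M. Scheepers, and P. Szeptycki,
\emph{The combinatorics of open covers II},
Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{coc7} Lj. Ko\v{c}inac and M. Scheepers,
\emph{Combinatorics of open covers (VII): Groupability},
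Fund. Math. \textbf{179} (2003), 131--155.

\bibitem{MT} A. Miller and B. Tsaban,
\emph{Point-cofinite covers in the Laver model},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321.

\bibitem{RTZ} D. Repov\v{s}, B. Tsaban, and L. Zdomskyy,
\emph{Hurewicz sets of reals without perfect subsets},
Proc. Amer. Math. Soc. \textbf{136} (2008), 2515--2520; arXiv:math/0612148.

\bibitem{Sakai} M. Sakai,
\emph{The sequence selection properties of $C_p(X)$},
Topology Appl. \textbf{154} (2007), 552--560.

\bibitem{coc1} M. Scheepers,
\emph{Combinatorics of open covers I: Ramsey theory},
Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{SWZ} P. Szewczak, T. Weiss, and L. Zdomskyy,
\emph{Small Hurewicz and Menger sets which have large continuous images},
arXiv:2406.12609.

\bibitem{Book} B. Tsaban,
\emph{Menger's and Hurewicz's Problems: Solutions from ``The Book'' and
refinements}, Contemp. Math. \textbf{533} (2011), 211--226.

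\end{thebibliography}

\end{document}
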